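# Emergent gauge flux and the number of magnon modes bound to static and moving magnetic topological solitons

Claude

*Autonomous unpublished manuscript*

We use the gauge field of a two-dimensional magnetic soliton to count the spin-wave modes that the soliton binds. We prove that a stable non-chiral texture of topological charge $Q$ and arbitrary shape, pinned by a well of field or anisotropy, binds at least $2|Q|+1$ modes below the magnon gap, zero modes included. The same bound holds for circular precessing solitons of any charge and radius, with explicit estimates of the frequencies. It is attained in both cases. For a chiral skyrmion we prove that the breathing mode is bound at any field and easy-axis anisotropy, and that at zero field the gyrotropic mode is bound at any strength of the Dzyaloshinskii-Moriya interaction.

&nbsp;

The flux of a gauge field often fixes the number of low-lying states of a particle moving in it. The Aharonov-Casher zero modes of a planar electron are the best known example [1]. Magnetic topological solitons [2, 3] carry a quantized flux of an emergent field, which acts on spin waves [4, 5]. Guslienko [6] derived this field for a moving soliton as the longitudinal component of a pure SO(3) gauge potential and showed how it enters the magnon Lagrangian. That work leaves open what the flux implies for the magnon spectrum.

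The localized part of the spectrum has been studied model by model. In the gapless isotropic magnet the local modes have zero frequency [7]. For a precessing soliton of unit charge they were found numerically and in the limits of large and small radius [8, 9]. For skyrmions they were computed in Refs. [10-13]. In particular, Kravchuk et al. [12] found three modes numerically at zero field, although over much of the parameter range the third one can hardly be distinguished from the continuum edge. Rigorous work on skyrmions [14-16] establishes energy minimality and stability, which bound the spectrum from below. We are not aware of an earlier proof that the modes of Refs. [8, 12] are bound at all parameters, or of a count for arbitrary charge in a gapped magnet. We give both below.

Two of our tools are borrowed. Pauli zero modes and resonances were used to produce bound electron states in Refs. [17, 18], and holomorphic sections were used to test the second variation of harmonic maps in Ref. [19]. These tools suffice for pinned textures. For precessing and chiral solitons the resulting potential has no definite sign, and we use exact properties of the soliton profile instead.

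We consider a ferromagnetic film with unit magnetization $\mathbf m$ and energy $W=\int w\,d^2r$. In dimensionless units,

$$w=\tfrac12(\partial_a\mathbf m)^2-2\kappa\,(\mathbf m\cdot\nabla)m_z+V,\qquad \partial_t\mathbf m=-\mathbf m\times\delta W/\delta\mathbf m, \tag{1}$$

where $a=x,y$ and $\kappa\ge0$ is the strength of the Dzyaloshinskii-Moriya interaction (DMI). In a uniform film $V=h(1-m_z)+\frac12K(1-m_z^2)$, with field $h$ and anisotropy $K\ge0$. Far from the soliton $\mathbf m\to\hat{\mathbf z}$, and the magnons have the gap $\Delta=h+K>0$.

Let $(\mathbf e_1,\mathbf e_2,\mathbf m)$ be a right-handed local frame. The SO(3) potential has the longitudinal component $A_\mu=\mathbf e_1\cdot\partial_\mu\mathbf e_2$ and transverse components that we combine into $T_\mu=(\mathbf e_1+i\mathbf e_2)\cdot\partial_\mu\mathbf m$. Up to a gauge transformation, $A_\mu$ is the emergent potential of Ref. [6]. The pure gauge condition reads

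$$B=\partial_xA_y-\partial_yA_x=\mathrm{Im}(\bar T_xT_y),\qquad \int B\,d^2r=4\pi Q. \tag{2}$$

We describe a spin wave $\mathbf m_s\perp\mathbf m$ by $\psi=(\mathbf e_1+i\mathbf e_2)\cdot\mathbf m_s$. The substitution $\mathbf m\to\mathbf m\sqrt{1-\mathbf m_s^2}+\mathbf m_s$ gives the second variation $(\partial_a\mathbf m_s)^2-(\partial_a\mathbf m)^2\mathbf m_s^2$ of the exchange energy density. The tangential part of $\partial_\mu\mathbf m_s$ is $D_\mu\psi=(\partial_\mu-iA_\mu)\psi$, and its normal part is $-\mathrm{Re}(\bar T_\mu\psi)$. For $\kappa=0$ the linearized Eq. (1) is therefore

$$\begin{gathered}iD_t\psi=\hat L\psi+\Gamma\bar\psi,\qquad \hat L=-D_aD_a-\tfrac12\bar T_aT_a+\tfrac12(V_{11}+V_{22}),\\ \Gamma=\tfrac12T_aT_a+\tfrac12(V_{11}-V_{22})+iV_{12},\end{gathered} \tag{3}$$

where $V_{ij}$ is the Hessian of $V$ on the unit sphere. The terms with $T_a$ are known for circular solitons [5, 8]. They are absent from the magnon exchange energy of Ref. [6], and they are essential here.

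Put $D_\pm=D_x\pm iD_y$ and $T_\pm=T_x\pm iT_y$. Since $[D_x,D_y]=-iB$, we have $\int|D_a\psi|^2=\int(|D_\pm\psi|^2\pm B|\psi|^2)$. Eq. (2) gives $\frac12\bar T_aT_a=\frac12|T_\pm|^2\pm B$. The two terms with $B$ cancel:

$$\langle\psi,(\hat L-\Delta)\psi\rangle=\int\left(|D_\pm\psi|^2-U_\pm|\psi|^2\right)d^2r,\qquad U_\pm=\Delta-\tfrac12(V_{11}+V_{22})+\tfrac12|T_\pm|^2. \tag{4}$$

Thus the transverse components turn the magnon kinetic energy into a Pauli operator with $g$-factor 2.

For a stationary background, with or without DMI, we put $\psi=ue^{-i\omega t}+\bar ve^{i\omega t}$ and $\Psi=(u,v)$. The eigenproblem, the energy and the norm are

$$\mathcal H\Psi=\omega\sigma_z\Psi,\qquad E=\langle\Psi,\mathcal H\Psi\rangle,\qquad I=\langle\Psi,\sigma_z\Psi\rangle, \tag{5}$$

where $\mathcal H$ is the Hessian of $W$. For $\kappa=0$ its rows are $(\hat L,\Gamma)$ and $(\bar\Gamma,\hat L^*)$, the star denoting complex conjugation. We call the background stable if $\mathcal H\ge0$.

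We define the number of bound modes $N$ as the largest dimension of a space that is spanned by square-integrable solutions with $0\le\omega<\Delta$ and on which $I\ge0$. The last condition counts a canonical pair of zero modes, such as the two translations, only once.

We shall use the following variational principle, also within a single azimuthal channel. *If $\mathcal H\ge0$, $0<\Omega\le\Delta$, and $E-\Omega I$ is negative definite on a $k$-dimensional space, then there are at least $k$ bound modes with $\omega<\Omega$.*

To prove it, let $\lambda_j(\omega)$, $j\le k$, be the min-max values of $\mathcal H-\omega\sigma_z$. They are continuous, with $\lambda_j(0)\ge0$ and $\lambda_j(\Omega)<0$. Let $\omega_j$ be the largest zero of $\lambda_j$ in $[0,\Omega)$. The essential spectrum of $\mathcal H-\omega_j\sigma_z$ starts at $\Delta-\omega_j>0$. Hence $\omega_j$ is an eigenfrequency, and coinciding $\omega_j$ give the corresponding multiplicity. For $\omega_j>0$ we have $I=E/\omega_j\ge0$. If $l$ of the $\omega_j$ vanish, then for every small $\omega>0$ there is an $l$-dimensional space on which $0\le E<\omega I$. A subsequence of these spaces converges to an $l$-dimensional subspace of $\ker\mathcal H$ with $I\ge0$. Modes of different frequencies are orthogonal with respect to $I$, which completes the proof.

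This orthogonality also shows that $F=E-\Delta I$ is non-positive on any space counted by $N$. Therefore $N\le k$ whenever $F$ is positive definite on a subspace of codimension $k$.

We begin with pinned textures, for which no symmetry is assumed. Let $\kappa=0$ and

$$V=-\mathbf h(\mathbf r)\cdot\mathbf m-\tfrac12K(\mathbf r)\,[\mathbf l(\mathbf r)\cdot\mathbf m]^2,\qquad |\mathbf l|=1,\quad K(\mathbf r)\ge0,$$

with smooth coefficients that tend to those of the uniform film. We assume a well: $|\mathbf h(\mathbf r)|+K(\mathbf r)\le\Delta$, with strict inequality somewhere. *Then every smooth stable equilibrium with $|\nabla\mathbf m|=O(r^{-1-\epsilon})$, $\epsilon>0$, satisfies*

$$N\ge2|Q|+1. \tag{6}$$

Indeed, $\frac12(V_{11}+V_{22})=\mathbf h\cdot\mathbf m+\frac12K[3(\mathbf l\cdot\mathbf m)^2-1]\le|\mathbf h|+K$. So $U_\pm\ge0$, and $U_\pm>0$ on an open set. Take $Q\ge0$, the other sign being its mirror image. We choose the gauge $\mathbf A=(-\partial_y\chi,\partial_x\chi)$, where

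$$\chi=\frac1{2\pi}\int\ln|\mathbf r-\mathbf r'|\,B(\mathbf r')\,d^2r'=2Q\ln r+O(1)\quad (r\to\infty).$$

The functions $u=e^{-\chi}f(x+iy)$, with $f$ a polynomial of degree at most $2Q$, are bounded and obey $D_+u=0$. Let $\eta$ be the logarithmic cutoff that falls from 1 at $r=L$ to 0 at $r=L^2$, so that $\int|\nabla\eta|^2=2\pi/\ln L$. Eq. (4) gives

$$F[\eta u,0]=\int\left(|\nabla\eta|^2-U_+\eta^2\right)|u|^2\,d^2r.$$

For large $L$ this form is negative definite on the $(2Q+1)$-dimensional space of polynomials, which proves Eq. (6).

The bound is attained for every $Q$. Let $\mathbf m_0$ be a rational (Belavin-Polyakov) map of degree $Q$, and take $K=0$ and $\mathbf h=[\Delta-\varepsilon(1+r^2)^{-2}]\,\mathbf m_0$. Then $\mathbf m_0$ is a stable equilibrium with $T_+=\Gamma=0$ and $U_+=\varepsilon(1+r^2)^{-2}$, and the part of $F$ that contains $v$ is positive. The form $\int|D_+u|^2$ is conformally invariant. On the Riemann sphere it has a discrete spectrum, and its kernel consists of the $2Q+1$ holomorphic sections found above. For small $\varepsilon>0$, $F$ is thus positive definite on a subspace of codimension $2Q+1$.

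We now turn to circular solitons in a uniform film. Their spherical angles are $\Theta(r)$ and $\Phi=q\varphi-\nu t$, with integer $q\ge1$, so that $Q=-q$. We treat precessing solitons ($\kappa=0$) [2, 20] and chiral skyrmions ($\kappa>0$, $q=1$, $\nu=0$). In the spherical frame the motion produces the emergent scalar potential $A_t=\nu\cos\Theta$, which replaces $h$ by $h-\nu$ in Eq. (3). From now on $h$, $V$, $\Delta$ and $\omega$ refer to the rotating frame.

We consider the usual profiles: $\Theta$ decreases from $\pi$ to 0 with $\Theta'<0$, the texture is smooth with $\pi-\Theta=Cr^q[1+O(r^2)]$ at the center, and $\Theta,\Theta'$ decay exponentially. We write

$$s=\sin\Theta,\quad c=\cos\Theta,\quad p=-\Theta',\quad y=rp/s,\quad P=s^2(y^2-q^2).$$

A prime denotes $d/dr$ and a dot denotes $r\,d/dr$. The quantity $P$ is the exchange stress, used for profile estimates in Ref. [21]. The profile equation and its consequence for $P$ are

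$$\Theta''+\Theta'/r-q^2sc/r^2+2\kappa s^2/r=s(h+Kc), \tag{7}$$

$$P'=2r^2V'+4\kappa rps^2=2r^2sp\,(2\kappa s/r-h-Kc). \tag{8}$$

Integration of Eq. (8) and of $c'=ys^2/r$ by parts gives the virial and moment relations

$$\int Vr\,dr=\kappa\int ps^2r\,dr,\qquad k\int(1-c)r^{k-1}dr=\int ys^2r^{k-1}dr\quad(k>0). \tag{9}$$

We shall repeatedly use a sign rule: a function that vanishes at $r=0$ and $r=\infty$, and whose derivative changes sign only once, has everywhere the sign of its initial slope.

In the azimuthal channel $n$ we take $\Psi=(u,v)e^{-in\varphi}$ with real radial amplitudes, and put $a=u+v=rp\gamma$ and $b=u-v=s\beta$. This means that $\delta\Theta=a\cos(n\varphi+\omega t)$ and $s\,\delta\Phi=-b\sin(n\varphi+\omega t)$. Expanding Eq. (1) and dropping a common factor $\pi$, we obtain $I=2\int ab\,r\,dr$ and the standard form [8, 12]

$$\begin{aligned}E=\int\Big\{&a'^2+s^2\beta'^2+\Big[\frac{n^2+q^2\cos2\Theta}{r^2}-\frac{4\kappa sc}{r}+V_{\Theta\Theta}\Big]a^2\\&+\Big[\frac{n^2}{r^2}+2\kappa p\Big]b^2-4n\Big[\frac{qc}{r^2}-\frac{\kappa s}{r}\Big]ab\Big\}\,r\,dr.\end{aligned} \tag{10}$$

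We factor the translation profile $p$ out of $a$, as in the stability analysis of Ref. [14]. By the derivative of Eq. (7), the terms of Eq. (10) quadratic in $a$ become

$$\int\left\{s^2y^2\left[(\dot\gamma+\gamma)^2+(n^2-1)\gamma^2\right]/r-2q^2scp\,\gamma^2+2\kappa rps^2\gamma^2\right\}dr.$$

All the terms of $E$ that still contain $c$ add up to $\int(s^2)'(q^2\gamma^2+2nq\gamma\beta)\,dr$. Integrating this by parts and completing the squares, we find

$$\begin{aligned}E={}&\int\Big\{s^2\big[(\dot\beta-nq\gamma)^2+(q\dot\gamma-n\beta)^2\big]+P\big[(\dot\gamma+\gamma)^2+(n^2-1)\gamma^2\big]\Big\}\frac{dr}r\\&+2\kappa\int ps^2(\gamma^2+\beta^2+2n\gamma\beta)\,r\,dr.\end{aligned} \tag{11}$$

These steps are carried out for amplitudes vanishing near $0$ and $\infty$, which are dense in the energy space. Eq. (11) extends to the bounded amplitudes used below by logarithmic cutoffs, whose cost $\int\dot\eta^2(a^2+b^2)\,dr/r$ tends to zero.

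The first two squares vanish for $\gamma=r^n$, $\beta=qr^n$. This trial function, which we call $\Psi_n$, is a conformal deformation of the soliton. It is bounded and has finite energy for $n\ge-q$, and

$$E[\Psi_n]=2n(n+1)\int Pr^{2n-1}dr+4\kappa(n+1)\int ps^2r^{2n+1}dr,\qquad I[\Psi_n]=2q\int ys^2r^{2n+1}dr. \tag{12}$$

The norm is a moment of the emergent field $|B|=qys^2/r^2$. The function $\Psi_{-1}$ is the translational zero mode.

*A precessing soliton of any radius has a bound mode in each channel $-q\le n\le q$, so that Eq. (6) holds. Apart from the zero modes in the channels $n=0,-1$, these modes have positive frequencies, and*

$$\omega_n<K\,\frac{n(n+1)}{q^2}<\Delta\qquad(-q\le n\le q-1,\ n\ne0,-1). \tag{13}$$

The proof rests on the inequalities

$$0<-h<K/q,\qquad 0<P<Kr^2s^2. \tag{14}$$

For $\kappa=0$, Eq. (9) gives $\int(hy+K)s^2r\,dr=0$. Since $h+K>0$, this requires $K>0$ and $h<0$. The last factor in Eq. (8) is then decreasing, and the sign rule gives $P>0$. Hence $y>q$ and $|h|<K/q$. Next put $G=P-Kr^2s^2$ and $Y=(q^2+Kr^2)^{1/2}$. Eq. (8) yields

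$$G'=2rs^2(|h|y-K)=gG+2rs^2(|h|Y-K),\qquad g=2r|h|/(y+Y)\ge0.$$

As $Y$ is increasing, the sign rule applied to $G\exp(-\int_0^rg\,dr)$ gives $G<0$. This proves Eq. (14).

By Eqs. (11) and (14), $E\ge0$ in every channel $n\ne0$, so the variational principle applies there. Equality requires $|n|=1$ and a translation, whose norm is negative for $n=1$. Bound modes with $n\ne0,-1$ therefore have $\omega>0$. Eqs. (12) and (14) give $E[\Psi_n]/I[\Psi_n]<Kn(n+1)/q^2$ for these $n$. In the range of Eq. (13) this bound is at most $K-K/q<K+h$, which proves Eq. (13). The channel $n=0$ contains the zero mode $(a,b)=(0,s)$, a rotation of all spins about $\hat{\mathbf z}$.

In the remaining channel $n=q$ we take $v=0$ and the bounded solution of $D_-\psi=0$,

$$u=\exp\left[-q\int_r^\infty(1-c)\,dr/r\right],$$

which increases with $r$. Here $U_-=V+Ks^2+\frac12(p-qs/r)^2$. The function $V=(1-c)[h+K(1+c)/2]$ is negative inside some radius $r_0$ and positive outside it. Since $\int Vr\,dr=0$,

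$$\int U_-u^2r\,dr>\int Vu^2r\,dr=\int V\,[u^2-u^2(r_0)]\,r\,dr>0.$$

By Eq. (4), $F[\eta u,0]<0$ for large $L$, and this channel also has a bound mode.

The count is exact for small solitons. Define the radius $R$ by $\Theta(R)=\pi/2$. *If $q\ge2$ and $KR^2\le1/11$, then $N=2q+1$.*

To see this, put $\xi=\ln(r/R)$, $e=n-qc$ and $f=\dot u-eu$. Eqs. (3) and (4) give

$$\tfrac12F=\int f^2d\xi+\tfrac12E[0,v]+\int\left(-U_-u^2+\Delta v^2+2\Gamma uv\right)r\,dr, \tag{15}$$

with $2\Gamma=P/r^2-Ks^2$. From Eq. (14) and $(p-qs/r)^2<P/r^2$ we have $U_-<2Ks^2$, $|2\Gamma|<Ks^2$ and $\Delta>K/2$. Eq. (11) gives $E[0,v]\ge-\int P\gamma^2d\xi\ge-(K/4)\int v^2r\,dr$ in every channel. We claim that

$$\int s^2u^2r\,dr\le4R^2\int f^2d\xi \tag{16}$$

for all $u$ if $|n|>q$, and for all $u$ with $u(R)=0$ if $|n|\le q$.

Because $d(\mathrm{artanh}\,c)/d\xi=y>q$, we have $|c|\ge\tanh q|\xi|$ and $r^2s^2\le4R^2e^{-2|\xi|}$. If $|n|>q$, then $e$ has a fixed sign and $|e|\ge1$. The identity $\int fu\,d\xi=-\int eu^2d\xi$ gives $\int u^2d\xi\le\int f^2d\xi$, and Eq. (16) follows. If $|n|\le q$, then $e\,\mathrm{sign}\,\xi\le q(1-\tanh q|\xi|)$, and the right side integrates to $\ln2$ on each half-line. Solving $\dot u-eu=f$ from $\xi=0$ gives $u^2\le4|\xi|\int f^2d\xi$, with the integral taken over the half-line that contains $\xi$. Eq. (16) now follows from $\int_0^\infty\xi e^{-2\xi}d\xi=1/4$.

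Since $1/(4R^2)\ge11K/4$, we arrive at

$$\tfrac12F\ge K\int\left(\tfrac34s^2u^2-s|uv|+\tfrac38v^2\right)r\,dr.$$

This is positive definite. We have imposed only $2q+1$ linear conditions, so $N\le2q+1$.

We finally consider a stable chiral skyrmion, such as the circular energy minimizers of Refs. [15, 16]. At zero field these exist for all $0<\kappa<2\sqrt K/\pi$ [15]. *For any $\kappa>0$, $K\ge0$ and $h>-K$, a stable skyrmion has a bound breathing mode, with*

$$\omega_0<\Omega=\frac{\int Vr\,dr}{\int(1-c)\,r\,dr}\le\Delta. \tag{17}$$

*At $h=0$ it also has a bound gyrotropic mode ($n=1$) with $0<\omega_1<\Delta$, so that Eq. (6) holds for every $\kappa$.*

For the breathing mode, Eqs. (9) and (12) give $E[\Psi_0]=4\int Vr\,dr>0$ and $I[\Psi_0]=4\int(1-c)r\,dr$, while $V\le\Delta(1-c)$. Thus $E-\Omega I$ vanishes at $\Psi_0$. It is not stationary there, because its variation with respect to $b$ is proportional to $p(2\kappa s-\Omega r)\not\equiv0$. It therefore takes negative values, which proves Eq. (17), including the marginal case $K=0$.

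For the gyrotropic mode we combine $\Psi_1$, for which $(a,b)=(r^2p,rs)$, with the uniform rotation $\Psi_*$ of all spins about an in-plane axis, for which $(a,b)=(1,c)$. Eqs. (7) and (10) give, in the components $(a,b)$,

$$(\mathcal H-\Delta\sigma_z)\Psi_*=\big(-2\kappa sc/r-K(1-c)(1+2c),\ \ 2\kappa cp-K(1-c)\big). \tag{18}$$

The right side decays exponentially. Hence the matrix elements of $F$ between $\eta\Psi_*$ and $\Psi_1$ converge as $L\to\infty$, and those involving $\Psi_*$ can be computed from Eq. (18). We use Eqs. (8), (9) and (12), together with $\int sc\,dr=\int(c^2-s^2)pr\,dr$ and $[s(1-c)]'=-p(1-c)(1+2c)$. The constant $\kappa$ drops out:

$$\begin{gathered}F_{**}=2\int(1-c)(h-Kc)\,r\,dr,\qquad F_{*1}=-4K\int s(1-c)\,r^2dr,\\ F_{11}=8\int(1-c)(h+Kc)\,r^3dr.\end{gathered}$$

For the combination $\Psi_*+\frac12\ell\,\Psi_1$ this gives

$$F=2\int(1-c)\left\{h(1+\ell^2r^2)-K\left[c(1-\ell^2r^2)+2\ell rs\right]\right\}r\,dr. \tag{19}$$

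At any field, the mode is bound if Eq. (19) is negative for some $\ell$.

Now let $h=0$, and choose the unit of length so that $K=1$. We first show that for every $\kappa$

$$r-\tfrac12<y<r+1. \tag{20}$$

The factor $2\kappa s/r-c$ in Eq. (8) is positive for $c\le0$ and decreasing for $c>0$. The sign rule gives $P>0$, that is, $y>1$. Eq. (7) reads $\dot y=c(y^2-1-r^2)+2\kappa rs$. For $d>-1$ the function

$$Z_d=s\,(y-r-d)\exp\left[-\int_1^rc\,(r+d)\,dr/r\right]$$

vanishes at $r=0$ and $r=\infty$, and $Z_d'$ has the sign of $S_d=r(2\kappa s+2dc-1)+(d^2-1)c$. With the decreasing variable $\tau=\tan(\Theta/2)$,

$$S_1=r\,\frac{1+4\kappa\tau-3\tau^2}{1+\tau^2},\qquad S_{-1/2}=rs\left(2\kappa-\frac1\tau-\frac{3c}{4rs}\right).$$

The first expression changes sign once, from minus to plus. The bracket in the second is decreasing, because $(c/rs)'=(y-c)/(r^2s)>0$. The sign rule gives $Z_1<0<Z_{-1/2}$, which is Eq. (20).

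We transform Eq. (19) by the moment relations (9) and add the vanishing integral $-\int(\phi r^2s^2)'dr$, where $\phi=\ell r/(1+r)$. The result is

$$-\tfrac12F=\int\left[1-\frac y2-\ell^2r^2\Big(1-\frac y4\Big)+2\ell r\tau+2\phi cy-2\phi-r\phi'\right]s^2r\,dr. \tag{21}$$

Eq. (20) gives $\phi y<\ell r$, and $\tau+c\ge1$ because $1-c=s\tau$. Hence $2\ell r\tau+2\phi cy\ge2\phi y$. Also $r\phi'\le\ell/4$. For $\ell=1/3$ the bracket in Eq. (21) is therefore at least

$$\Lambda(r,y)=\frac{11}{12}-\frac y2-\frac{r^2(4-y)}{36}+\frac{2r(y-1)}{3(1+r)}.$$

This is linear in $y$, so it suffices to check the ends of the interval (20):

$$\begin{aligned}36(1+r)\,\Lambda(r,r+1)&=r^2(r-1)^2+(2r^2-3r+15),\\ 576(1+r)\,\Lambda(r,r-\tfrac12)&=(4r^2-7r-12)^2+(71r^2-360r+528).\end{aligned}$$

The last bracket in each line has a negative discriminant. Thus $\Lambda>0$ and $F<0$, and the gyrotropic mode is bound. Its frequency is positive, since by Eq. (11) the only zero mode with $n=1$ is a translation of negative norm.

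In summary, the longitudinal and transverse components of the soliton gauge field together form a Pauli operator for magnons, and the flux $4\pi Q$ yields at least $2|Q|+1$ bound modes. We proved this for pinned non-chiral textures of any shape, for circular precessing solitons of any charge and radius, and for the zero-field chiral skyrmion at any DMI strength. The last result confirms the numerical finding of Ref. [12]. The bound is optimal in the first two classes. For a chiral skyrmion in a field we proved that two modes are bound and obtained the sufficient condition (19) for a third; the calculations of Ref. [11] at $K=0$ and high field find only two. Non-circular precessing or chiral solitons, damping, and the non-local part of the magnetostatic field are not covered by these proofs.
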